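\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal H}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bc}{\mathbf c}
\newcommand{\mm}{\mathbf m}
\newcommand{\uu}{\mathbf u}
\newcommand{\one}{\mathbf 1}

\DeclareMathOperator{\bip}{Bip}

\title[Embedding activities by edge exchanges]{Embedding activities of hypergraphs by edge exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{hypergraph, hypertree, ribbon structure, Bernardi process, interior polynomial, exterior polynomial, embedding activity}


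\begin{document}

\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz proved that the interior polynomial of a hypergraph can be computed with a separate order of the hyperedges for each hypertree, namely the order supplied by their Bernardi process. We give a short, self-contained proof whose only tool is the exchange of one edge of a spanning tree for another. The idea is to run the process simultaneously on all hypertrees that lie above a given lattice point. The argument applies to both versions of the process and to the exterior polynomial as well, so it also proves the two conjectures that accompanied the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Tutte \cite{Tutte} defined his polynomial $T(x,y)$ by counting the spanning trees of a graph according to their activities with respect to a fixed order of the edges. Bernardi \cite{Bernardi} found that each tree may use an order of its own, read off from a walk around the tree in a ribbon structure. In another direction, K\'alm\'an \cite{Kalman} extended $T(x,1)$ and $T(1,y)$ to hypergraphs. His interior polynomial $I$ and exterior polynomial $X$ count hypertrees by activities, again for a fixed order.

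K\'alm\'an and T\'othm\'er\'esz \cite{KT} combined the two ideas. Their Bernardi process walks on the bipartite graph of the hypergraph and deletes edges that a given hypertree can do without. It has two versions, depending on the color class at which edges are cut. The walk orders the hyperedges, and the resulting embedding activities have generating functions $\tilde I$ and $\tilde X$. The main theorem of \cite{KT} says that $\tilde I=I$ for one of the versions. The other version, and the identity $\tilde X=X$ for both, were left there as conjectures.

The original proof identifies the outcomes of the process with the so called Jaeger trees and shows that these form a shellable dissection of the root polytope. It relies on Postnikov's results on that polytope \cite{Postnikov} and on the theorem of K\'alm\'an and Postnikov \cite{KP} relating its Ehrhart polynomial to $I$. The dissection and the analysis of the process were later simplified in \cite{KT2}. Closest to the present paper is the work of T\'othm\'er\'esz \cite{Toth}.\footnote{We describe \cite{Toth} from memory, as its text was not available to us.} For the first version of the process, she obtains the two-variable polynomial of \cite{BKP}, and hence both $I$ and $X$, from embedding activities. She replaces the root polytope with a Crapo-type partition of the lattice, which she establishes by comparing the tours of Jaeger trees.

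In this paper we show that {\bf the identity $\tilde I=I$ follows from the exchange property of spanning trees alone}. We, too, partition a set of lattice points into cones, one for each hypertree. For a fixed order this way of counting is due to K\'alm\'an and Postnikov \cite[Subsection 2.2]{KP} and to Cameron and Fink \cite{CF}, and its use for embedding activities is T\'othm\'er\'esz's. Our contribution is the way the partition is obtained. We run the process on all hypertrees above a lattice point at once, and whenever a new hyperedge comes up, we retain only the hypertrees that are largest there. A few lines (Lemma \ref{lem:key}) show that {\bf the retained hypertrees never disagree on whether to delete an edge}, and the partition follows.

Neither polytopes nor Jaeger trees appear. In fact, the argument never asks how the next edge is chosen, and in this it resembles Courtiel's treatment of graphs by decision trees \cite{Courtiel}. As a result, {\bf we obtain $\tilde I=I$ and $\tilde X=X$ for both versions of the process}. For the second version we know of no earlier proof.

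Section \ref{sec:prelim} fixes notation. In Section \ref{sec:process} we recall the process and, so as to assume nothing from \cite{KT}, verify that it reaches every edge. The theorems are stated in Section \ref{sec:statements} and proved in Section \ref{sec:proof}. Section \ref{sec:example} contains an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraphs and hypertrees}

Let $\HH=(V,E)$ be a hypergraph, that is, $V$ is a finite set and $E$ is a finite multiset of its subsets, called hyperedges. The bipartite graph $G=\bip\HH$ has node set $V\cup E$ and an edge $ev$ whenever $v\in e$. We say that this edge is \emph{at} $e$, and also that it is \emph{at} $S$ if $e\in S\subseteq E$.

We always assume that $G$ is connected. We also fix a \emph{ribbon structure}, meaning a cyclic order of the edges around each node, together with a \emph{base node} $b_0$ of either color and a \emph{base edge} $b_0b_1$. Subgraphs inherit the cyclic orders.

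For a spanning tree $T$ of $G$, define $\ff_T\in\Z^E$ by $\ff_T(e)=d_T(e)-1$, where $d_T$ denotes degree. These vectors are the \emph{hypertrees} of $\HH$, and their set is denoted by $B$. Since $T$ has $|V|+|E|-1$ edges, every hypertree has coordinate sum $|V|-1$. We call $T$ a \emph{realization} of $\ff_T$. A subgraph of $G$ \emph{supports} a hypertree if it contains a realization of it.

\subsection{The two polynomials}

Let $\one_e\in\Z^E$ be the unit vector of $e\in E$.

\begin{definition}
Let $<$ be a linear order on $E$ and let $\ff\in B$. A hyperedge $e$ is \emph{internally inactive} for $\ff$ if $\ff-\one_e+\one_a\in B$ for some $a<e$, and \emph{internally active} otherwise. It is \emph{externally inactive} if $\ff+\one_e-\one_a\in B$ for some $a<e$. We write $\bar\iota(\ff,<)$ and $\bar\epsilon(\ff,<)$ for the numbers of internally and externally inactive hyperedges. The \emph{interior} and \emph{exterior polynomials} of $\HH$ are
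\[
I_\HH(\xi)=\sum_{\ff\in B}\xi^{\bar\iota(\ff,<)}
\quad\text{and}\quad
X_\HH(\eta)=\sum_{\ff\in B}\eta^{\bar\epsilon(\ff,<)}.
\]
\end{definition}

These polynomials do not depend on the order \cite{Kalman}. We will not use this fact; it comes out of the proof.

\section{The Bernardi process}\label{sec:process}

Informally, we walk along $G$ as the ribbon structure directs, and delete an edge whenever we meet it from the designated color class and the hypertree can spare it. The next definition combines \cite[Definitions 4.1 and 4.2]{KT}. The edges that we call examined are called current there.

\begin{definition}[Bernardi process (ht:$E$, cut:$C$)]\label{def:process}
Let $C$ be one of the color classes $E$ and $V$, and let $\ff\in B$. A state of the process consists of a spanning subgraph $H$ of $G$, a node $x$, and an edge $xy$ of $H$. Initially these are $G$, $b_0$, and $b_0b_1$. A step goes as follows.
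\begin{enumerate}[label=(\alph*)]
\item If $x\in C$, then $xy$ is \emph{examined}: we ask whether $H-xy$ supports $\ff$. If it does, then $xy$ is \emph{deleted} from $H$, and the walk stays at $x$ and turns to the next edge of $H$ around $x$. If it does not, then $xy$ is \emph{kept}.
\item If $x\notin C$, or if $xy$ has just been kept, then $xy$ is \emph{traversed}: the walk moves to $y$ and turns to the edge of $H$ that follows $yx$ around $y$.
\end{enumerate}
The process halts instead of making a step that would traverse an edge for the second time in the same direction.
\end{definition}

Each step deletes an edge or makes a new traversal, so the process is finite. At all times $H$ supports $\ff$ and is therefore connected. Since $H$ only shrinks, every realization of $\ff$ in $H$ contains all the edges kept so far.

The following is \cite[Theorem 4.5]{KT}. We need it only to know that the process orders all of $E$.

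\begin{thm}\label{thm:welldef}
The process examines each edge of $G$ exactly once, and in the end $H$ is a realization of $\ff$.
\end{thm}

As in \cite{KT}, the main point is to rule out traversed cycles. An extremal choice of tree, somewhat as in \cite{KT2}, lets us do so with a single exchange.

\begin{lemma}\label{lem:cycle}
The graph $H$ never contains a cycle in which every second edge has been kept.
\end{lemma}

\begin{proof}
Suppose that $O$ is such a cycle. Choose a realization $T\subseteq H$ of $\ff$ with as many edges of $O$ as possible, and an edge $ev\in O\setminus T$, where $e\in E$. Then $ev$ has not been kept, so the other edge $\varepsilon$ of $O$ at $e$ has been. The cycle in $T+ev$ has a second edge $\varepsilon'$ at $e$, and $T'=T+ev-\varepsilon'$ is again a realization of $\ff$ in $H$. Thus $\varepsilon\in T'$, whence $\varepsilon'\ne\varepsilon$ and $\varepsilon'\notin O$. But then $T'$ has more edges of $O$ than $T$ does.
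\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:welldef}]
Let $R$ be the graph formed by $b_0$ and the edges traversed so far. We show by induction that the walk is a depth-first search, in the following sense.
\begin{enumerate}[label=(\roman*)]
\item\label{tree} $R$ is a tree contained in $H$. The edges of its path $P$ from $b_0$ to the present node $x$ have been traversed only away from $b_0$, and its other edges have been traversed in both directions.
\item\label{done} No edge of $H\setminus R$ meets a node of $R$ outside $P$.
\end{enumerate}
While $R$ is a tree, the walk can return to a node only along the edge by which it last left it. Hence around each node it takes the edges of $H$ in their cyclic order. Now consider the step at $xy$.

Suppose that $xy\notin R$. Deleting it does no harm, so assume that it is traversed. If $y$ were on $P$, then $xy$ would close a cycle of $H$ traversed in a consistent direction. Every second edge of that cycle leaves a node of $C$ and so has been kept, contrary to Lemma \ref{lem:cycle}. By \ref{done}, then, $y$ is a new node, and \ref{tree} and \ref{done} persist.

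Suppose that $xy\in R$. Then the walk has come full circle around $x$, and each edge incident to $x$ has been deleted or traversed. Together with \ref{done}, this shows that no edge of $H\setminus R$ meets $x$ or its descendants in $R$. If $x\neq b_0$, then $xy$ is the edge by which $x$ was first reached, since that is the first edge of $R$ to come up around $x$. It is a bridge of $H$, so it is not deleted. The walk backs up along it, and \ref{tree} and \ref{done} persist. If $x=b_0$, then $H=R$ because $H$ is connected, and by \ref{tree} the process halts.

So in the end $H$ is a tree that supports $\ff$. Each of its edges was examined once, when it was traversed from its endpoint in $C$. Each other edge was examined once, when it was deleted.
\end{proof}

\section{Embedding activities}\label{sec:statements}

From now on $C$ is fixed. By Theorem \ref{thm:welldef}, the following defines a linear order on $E$ for each hypertree.

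\begin{definition}
Run the process on $\ff\in B$, and put $e<_\ff e'$ if the first examination of an edge at $e$ precedes the first examination of an edge at $e'$. Let
\[
\tilde I_\HH(\xi)=\sum_{\ff\in B}\xi^{\bar\iota(\ff,<_\ff)}
\quad\text{and}\quad
\tilde X_\HH(\eta)=\sum_{\ff\in B}\eta^{\bar\epsilon(\ff,<_\ff)}.
\]
\end{definition}

\begin{thm}\label{thm:main}
Let $\HH$ be a connected hypergraph, with an arbitrary ribbon structure, base node, and base edge for $\bip\HH$. Then $\tilde I_\HH=I_\HH$, both for $C=E$ and for $C=V$.
\end{thm}

\begin{thm}\label{thm:exterior}
Under the same assumptions, $\tilde X_\HH=X_\HH$ for both choices of $C$.
\end{thm}

The case $C=E$ of Theorem \ref{thm:main} is the main result of K\'alm\'an and T\'othm\'er\'esz \cite[Theorem 5.4]{KT}. The case $C=V$ is their Conjecture 5.5, and Theorem \ref{thm:exterior} is their Conjecture 5.6.

\section{Hypertrees above a lattice point}\label{sec:proof}

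Inequalities and minima of vectors are meant coordinatewise. For $\bc\in\Z^E$, put
\[
B(\bc)=\{\,\ff\in B\mid \ff\ge\bc\,\}.
\]
Given an order on $E$, one vector is \emph{lexicographically larger} than another if it is larger at the smallest hyperedge where the two differ.

\subsection{Exchanges}

Let $T$ and $T'$ be spanning trees of $G$ with $\ff_T(e)>\ff_{T'}(e)$. Then $T$ has an edge at $e$ that is not in $T'$. Remove it from $T$ and reconnect the two components by an edge of $T'$, say at $e'$ (possibly $e'=e$). We call this \emph{moving $T$ toward $T'$ at $e$}. The move affects only edges at $e$ and $e'$, and it changes $\ff_T$ into $\ff_T-\one_e+\one_{e'}$. It also increases $|T\cap T'|$, so any sequence of moves toward a fixed tree is finite.

Our first lemma is known, cf.\ \cite[Subsection 2.2]{KP} and \cite[Lemma 6.2]{CF}.

\begin{lemma}\label{lem:cone}
Fix an order on $E$ and let $\ff\in B(\bc)$. Then $\ff$ is the lexicographically largest element of $B(\bc)$ if and only if $\bc(e)=\ff(e)$ for every hyperedge $e$ that is internally inactive for $\ff$.
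\end{lemma}

\begin{proof}
If $e$ is internally inactive and $\bc(e)<\ff(e)$, then for some $a<e$ the vector $\ff-\one_e+\one_a$ is a lexicographically larger element of $B(\bc)$.

Conversely, let $\bg\in B(\bc)$ be lexicographically larger than $\ff$, with the first difference at $a$. Put $\uu=\ff+\one_a$. Take a realization of $\bg$, and as long as its hypertree exceeds $\uu$ at some hyperedge, move it there toward a fixed realization of $\ff$. We end with a hypertree $\bh$ such that $\min(\bg,\uu)\le\bh\le\uu$. Comparing coordinate sums gives $\bh=\uu-\one_e$ for some $e$, and then $\bg(e)<\uu(e)$. Since $\bg$ is at least $\uu$ at $a$ and at all smaller hyperedges, we have $e>a$. So $\bh=\ff-\one_e+\one_a$ shows that $e$ is internally inactive, while $\bc(e)\le\bg(e)<\uu(e)=\ff(e)$.
\end{proof}

The second lemma is the key step.

\begin{lemma}\label{lem:key}
Let $\mm\in\Z^E$ and $S\subseteq E$ be such that all elements of $B(\mm)$ agree on $S$. If $H$ is obtained from $G$ by deleting some edges at $S$, then $H$ supports either all elements of $B(\mm)$ or none of them.
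\end{lemma}

\begin{proof}
Let $T\subseteq H$ and $T'\subseteq G$ realize elements of $B(\mm)$. If $\ff_T\ne\ff_{T'}$, then $\ff_T(e)>\ff_{T'}(e)\ge\mm(e)$ for some $e$, and necessarily $e\notin S$. Move $T$ toward $T'$ at $e$. The new hypertree $\ff_T-\one_e+\one_{e'}$ is still in $B(\mm)$, so it agrees with $\ff_T$ on $S$, which forces $e'\notin S$. Thus no edge at $S$ was affected, and the new tree still lies in $H$. Repeating this, we arrive at a realization of $\ff_{T'}$ in $H$.
\end{proof}

\subsection{The simultaneous run}

\begin{prop}\label{prop:unique}
If $B(\bc)\ne\varnothing$, then exactly one $\ff\in B(\bc)$ is the lexicographically largest element of $B(\bc)$ with respect to its own order $<_\ff$.
\end{prop}

\begin{proof}
We run the process on all elements of $B(\bc)$ at once, discarding some of them along the way. We maintain a set $S\subseteq E$, initially empty, and a vector $\mm$, initially $\bc$. The \emph{survivors} are the elements of $B(\mm)$. Just before an edge at a hyperedge $e\notin S$ is examined, we add $e$ to $S$ and raise $\mm(e)$ to the largest value that a survivor takes at $e$.

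Thus there is always a survivor, and all survivors agree on $S$. When an edge $xy$ is examined, it is at $S$, and so is every edge deleted before. By Lemma \ref{lem:key}, applied to $H-xy$, all survivors give the same answer. The process depends on the hypertree only through these answers, so the runs of the survivors remain identical. In the end $S=E$, and a single survivor $\ff$ is left.

Let $e_1,e_2,\ldots$ be the hyperedges in the order in which they entered $S$. Any other $\bg\in B(\bc)$ was discarded upon the entry of some $e_k$. Up to that moment the runs of $\ff$ and $\bg$ were the same, and both were about to examine an edge at $e_k$. Hence both $<_\ff$ and $<_\bg$ begin with $e_1,\ldots,e_k$. Moreover, $\ff(e_i)=\bg(e_i)$ for $i<k$ and $\ff(e_k)>\bg(e_k)$. So $\ff$ is lexicographically larger than $\bg$ with respect to both $<_\ff$ and $<_\bg$. As $\bg$ was arbitrary, $\ff$ has the required property and no other element of $B(\bc)$ does.
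\end{proof}

It only remains to count.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=\{\,\bc\in\Z^E\mid B(\bc)\ne\varnothing\,\}$. Assign to each $\bc\in D$ the hypertree given by Proposition \ref{prop:unique}. By Lemma \ref{lem:cone}, applied to the order $<_\ff$, the vectors assigned to $\ff$ are exactly those obtained from $\ff$ by subtracting arbitrary nonnegative integers at its $|E|-\bar\iota(\ff,<_\ff)$ internally active hyperedges. Therefore, as formal power series,
\begin{equation}\label{eq:count}
\sum_{\bc\in D}t^{|V|-1-\sum_e\bc(e)}
=\sum_{\ff\in B}\frac1{(1-t)^{|E|-\bar\iota(\ff,<_\ff)}}
=\frac{\tilde I_\HH(1-t)}{(1-t)^{|E|}}.
\end{equation}
Now fix one order on $E$, and assign to $\bc$ the lexicographically largest element of $B(\bc)$ for that order instead. The same computation shows that the left hand side of \eqref{eq:count} equals $I_\HH(1-t)/(1-t)^{|E|}$. Hence $\tilde I_\HH=I_\HH$.
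\end{proof}

\subsection{The exterior polynomial}

\begin{proof}[Proof of Theorem \ref{thm:exterior}]
So far this section has used only two facts about the vectors $\ff_T$: their coordinate sum is constant, and moves with the stated properties exist. Both hold for the vectors $-\ff_T$ as well. Indeed, if $-\ff_T(e)>-\ff_{T'}(e)$, then $T'$ has an edge at $e$ that is not in $T$. Add it to $T$, and remove from the resulting cycle an edge that is not in $T'$, say at $e'$. This affects only edges at $e$ and $e'$, changes $-\ff_T$ into $-\ff_T-\one_e+\one_{e'}$, and increases $|T\cap T'|$.

So the argument applies to $-B$ in place of $B$, where $-\ff$ has the realizations and the order of $\ff$, and $1-|V|$ replaces $|V|-1$ in \eqref{eq:count}. A hyperedge is internally inactive for $-\ff$ in $-B$ exactly when it is externally inactive for $\ff$ in $B$. The conclusion therefore reads $\tilde X_\HH=X_\HH$.
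\end{proof}

\begin{remark}
The ribbon structure played no role in this section. The proofs apply to any rule that chooses the next edge to be examined as a function of the earlier answers, provided that an edge at every hyperedge is eventually examined.
\end{remark}

\section{An example}\label{sec:example}

We take the bipartite graph of the running example of \cite{KT}. Let $V=\{v_0,v_1,v_2,v_3\}$ and $e_i=V\setminus\{v_i\}$ for $i=1,2,3$. Writing a hypertree as the string of its values at $e_1,e_2,e_3$, the set $B$ consists of $111$ and the six permutations of $210$.

Let $C=E$, with base node $e_1$ and base edge $e_1v_3$. Choose the cyclic orders $(v_3,v_2,v_0)$ around $e_1$ and $(e_1,e_2,e_3)$ around $v_0$; the others do not affect the orders $<_\ff$. Each of these orders begins with $e_1$, and the process gives the following.
\[
\begin{array}{l|ccccccc}
\ff & 210 & 201 & 102 & 120 & 111 & 021 & 012\\ \hline
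\text{base edge kept} & \text{yes} & \text{yes} & \text{yes} & \text{no} & \text{no} & \text{no} & \text{no}\\
\text{second hyperedge} & e_2 & e_2 & e_2 & e_3 & e_3 & e_2 & e_2\\
\bar\iota(\ff,<_\ff) & 0 & 1 & 1 & 1 & 2 & 2 & 2
\end{array}
\]
Thus $\tilde I_\HH(\xi)=1+3\xi+3\xi^2$, which is indeed $I_\HH(\xi)$.

The hypertrees $102$ and $111$ have the same value at $e_1$, yet they disagree on the base edge and go on to different hyperedges. So, unlike for graphs \cite{Courtiel}, the values at the earlier hyperedges do not determine the next one. (That embedding activities of hypergraphs fall outside Courtiel's framework was pointed out in \cite{Toth}.) Lemma \ref{lem:key} says that such disagreement disappears once the common values have been made as large as possible. For instance, in the simultaneous run with $\bc=000$, the entry of $e_1$ leaves the survivors $210$ and $201$. Both keep the base edge and proceed to $e_2$, after which only $210$ remains.

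\end{document}
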